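\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\rW}{\mathbf{W}}
\newcommand{\rL}{\mathbf{L}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newtheorem{conj}{Conjecture}

\title{Simple Games versus Weighted Voting Games: Sharp Bounds on the Critical Threshold Value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The critical threshold value $\alpha$ of a simple game with $n$ players is the least number for which some nonnegative payoff vector gives at least~$1$ to every winning coalition and at most $\alpha$ to every losing one. Hof, Kern, Kurz, Pashkovich and Paulusma proved that $\alpha\le n/4$, and that $\alpha\le\sqrt n\ln n$ if the game is complete. We show that the largest value of $\alpha$ is exactly $\lfloor n^2/4\rfloor/n$ for every $n$. This is the original form of a conjecture of Freixas and Kurz (IJGT, 2014). For odd $n\ge5$ we also characterize the extremal games. For complete simple games we prove that $\alpha\le\sqrt{n/2}$, which settles a second conjecture of Freixas and Kurz. Moreover, we find the optimal asymptotic constant: the largest value of $\alpha$ for a complete simple game is $\kappa\sqrt n+O(n^{1/3})$, where $\kappa=\max_{t>0}(1-e^{-t})/\sqrt t=0.638\ldots$
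\end{abstract}

\section{Introduction}\label{sec_introduction}

In cooperative game theory, a rule for taking yes/no decisions is modelled by listing the groups of agents that can enforce a decision. Formally, a \emph{simple game} $(N,v)$ has a set $N=[n]=\{1,\dots,n\}$ of \emph{players} and a monotone function $v:2^N\to\{0,1\}$ with $v(\varnothing)=0$ and $v(N)=1$; see~\cite{TZ99}. \emph{Coalitions} $S\subseteq N$ of value~$1$ are \emph{winning} and the others are \emph{losing}. The two families are denoted by $\W$ and $\Lo$. For $p\in\R^N$ we write $p(S)=\sum_{i\in S}p_i$. The game is a \emph{weighted voting game} if $\W=\{S\mid p(S)\ge1\}$ for some payoff vector $p\ge\0$.

For a general simple game, paying at least $1$ to all winning coalitions may force us to pay much more than $1$ to some losing coalition. The \emph{critical threshold value} of Gvozdeva, Hemaspaandra and Slinko~\cite{GHS13} records how much:
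\[
\alpha=\min_{p\in Q(\W)}\max_{L\in\Lo}p(L)\,,\qquad
Q(\W)=\{p\ge\0\mid p(W)\ge1\text{ for all }W\in\W\}\,.
\]
Thus $\alpha<1$ holds precisely for weighted voting games. The lower bound in the following example is due to~\cite{GHS13} for even $n$, and to Freixas and Kurz~\cite{FK14} for odd~$n$.

\begin{example}\label{example}
Let $n\ge2$, and call a coalition winning if it contains two consecutive integers. The set $A$ of odd players and the set $B$ of even players are both losing. Let $p\in Q(\W)$. If $n$ is even, then $p(A)+p(B)\ge n/2$, so $\alpha\ge n/4$. If $n=2k+1$, then $N\setminus\{a\}$ splits into $k$ winning pairs for every $a\in A$, so $p(N)-p_a\ge k$. Summing over $a\in A$ gives
\[
k\,p(A)+(k+1)\,p(B)\ge k(k+1)\,,
\]
so $\alpha\ge k(k+1)/n$. In both cases $\alpha\ge\lfloor n^2/4\rfloor/n$.
\end{example}

Freixas and Kurz conjectured that this value cannot be exceeded.\footnote{They work with $\max\{\alpha,1\}$, which makes no difference to the conjecture for $n\ge4$.}

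\begin{conj}[\cite{FK14}]\label{conj_simple}
Every simple game with $n$ players has $\alpha\le\lfloor n^2/4\rfloor/n$.
\end{conj}

Their second conjecture concerns Isbell's desirability order~\cite{Is56}. A simple game is \emph{complete} if its players can be numbered so that $v(S\cup\{i\})\ge v(S\cup\{j\})$ whenever $i<j$ and $S\subseteq N\setminus\{i,j\}$. They constructed complete simple games with $\alpha=\Omega(\sqrt n)$.

\begin{conj}[\cite{FK14}]\label{conj_complete}
Complete simple games have $\alpha=O(\sqrt n)$.
\end{conj}

\subsubsection*{Our Results.}
In Section~\ref{sec_proof} we prove Conjecture~\ref{conj_simple}, so the maximum of $\alpha$ is now known for every $n$. The new case is that of odd $n$. For odd $n\ge5$ we also show that a game is extremal only if it has the structure used in Example~\ref{example}.

In Section~\ref{sec_complete} we first prove Conjecture~\ref{conj_complete} in the form $\alpha\le\sqrt{n/2}$. We then show that the maximum of $\alpha$ over complete simple games is $\kappa\sqrt n+O(n^{1/3})$, where
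\[
\kappa=\max_{t>0}\frac{1-e^{-t}}{\sqrt t}=0.638\ldots
\]
The upper bound rests on an inequality for areas of unions of rectangles, which is proved in Section~\ref{sec_rect}.

\medskip
\noindent
{\bf Related Work.}
The general upper bound on $\alpha$ was lowered from $(n-2)/2$ in~\cite{GHS13} to $n/3$ in~\cite{FK14} and to $2n/7$ in~\cite{HKKP18}. The bound $n/4$ was proved by Pashkovich~\cite{P18} and appears in the paper of Hof, Kern, Kurz, Pashkovich and Paulusma~\cite{HKKPP20}, which is the closest earlier work. It settles Conjecture~\ref{conj_simple} for even~$n$, and both papers characterize the games with $\alpha=n/4$. Their proof takes a point of minimum norm in $Q(\W)$, an approach they credit to work of Abdi, Cornu\'ejols and Lee on identically self-blocking clutters.

For complete simple games, Conjecture~\ref{conj_complete} was verified for some subclasses in~\cite{FK14}. The best general bound we know of is $\sqrt n\ln n$~\cite{HKKP18,HKKPP20}. Einy and Haimanko~\cite{EH26} recently studied an additive analogue of $\alpha$ for a smaller class of games, in which any two \emph{coalitions} are comparable in desirability.

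\section{The Proof of the First Conjecture}\label{sec_proof}

All our upper bounds start from the dual of the linear program defining $\alpha$. Freixas and Kurz~\cite{FK14} used this dual to certify lower bounds. We state it in probabilistic terms. By an \emph{outcome} of a random coalition we mean a value that it takes with positive probability.

\begin{lemma}\label{l-dual}
If $\alpha>0$, then there are independent random coalitions $\rW\in\W$ and $\rL\in\Lo$ such that
\[
x_i:=\Pr[i\in\rL]=\alpha\Pr[i\in\rW]\qquad\text{for all }i\in N\,.
\]
\end{lemma}

\begin{proof}
By linear programming duality there are numbers $\lambda_W\ge0$ with sum $\alpha$ and numbers $\pi_L\ge0$ with sum $1$ such that $\sum_{W\ni i}\lambda_W\le\sum_{L\ni i}\pi_L$ for all $i$. Draw $\rW$ according to $\lambda/\alpha$ and, independently, $\rL$ according to $\pi$. To turn the inequalities into equations, delete each player from $\rL$ with a suitable probability. The coalition stays losing. \qed
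\end{proof}

We use $\rW$, $\rL$ and $x$ in this sense throughout. A winning coalition is never contained in a losing one. Hence
\begin{equation}\label{eq_cover}
x(N\setminus L)=\alpha\,\E|\rW\setminus L|\ge\alpha\qquad\text{for all }L\in\Lo\,.
\end{equation}
Averaging over $\rL$ gives
\begin{equation}\label{eq_quarter}
\alpha\le\alpha\,\E|\rW\setminus\rL|=\sum_{i\in N}x_i(1-x_i)\le\frac n4\,.
\end{equation}
This is the bound of~\cite{HKKPP20,P18}, obtained by a dual version of their computation. Those papers prove more, namely that $\min_{p\in Q(\W)}\max_{q\in Q(\W)}\ip{p}{\1-q}\le n/4$. That statement cannot be improved for odd $n$: if the minimal winning coalitions are the edges of an $n$-cycle, then $q=\frac12\1$ shows that it is tight. So we must use that coalitions are integral. We do so through the parity of $2|\rL|-n$.

\begin{theorem}\label{t-main}
For every $n\ge1$, the maximum of $\alpha$ over all simple games with $n$ players is $\lfloor n^2/4\rfloor/n$.
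\end{theorem}

\begin{proof}
For $n=1$ we have $\alpha=0$. By Example~\ref{example} and~\eqref{eq_quarter}, it remains to prove the upper bound for $n=2k+1\ge3$. We assume that $\alpha\ge k(k+1)/n$, that is, $4\alpha\ge n-1/n$, and show that equality holds.

Define a random vector $s$ by $s_i=1$ for $i\in\rL$ and $s_i=-1$ otherwise. Put
\[
z=\E s=2x-\1\,,\qquad t=\lVert z\rVert_1\,,\qquad\sigma=\ip{s}{\1}\,,\qquad\bar\sigma=\E\sigma=\ip{z}{\1}\,.
\]
Then $\sigma$ is always an odd integer, $|\bar\sigma|\le t$ and $|\ip{z}{s}|\le t$. As $4x(N\setminus\rL)=\ip{\1+z}{\1-s}$, inequality~\eqref{eq_cover} shows that
\[
Z:=4x(N\setminus\rL)-n+\frac1n=\bar\sigma-\sigma-\ip{z}{s}+\frac1n
\]
is nonnegative. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_EZ}
0\le\E Z=\frac1n-\lVert z\rVert_2^2\le\frac{1-t^2}{n}\,.
\end{equation}
In particular $t\le1$. We claim that $t=1$.

Suppose that $\delta:=1-t>0$. Then $\bar\sigma>-1$, so some outcome has $\sigma\ge1$. For this outcome, $0\le Z\le\bar\sigma-1+t+1/n$. Hence $\bar\sigma+1/n\ge\delta$, and the number
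\[
\gamma:=\delta+\bar\sigma+\frac1n
\]
satisfies $\delta\le\gamma\le1+1/n\le2$. Next, every outcome satisfies
\[
Z\ge\frac\gamma2\,(1-\sigma)\,.
\]
Indeed, for $\sigma\ge1$ the right-hand side is not positive. For $\sigma\le-1$ we have
\[
Z\ge\bar\sigma-\sigma-t+\frac1n=\gamma+(-1-\sigma)\ge\gamma+\frac\gamma2(-1-\sigma)=\frac\gamma2(1-\sigma)\,.
\]
The numbers $\gamma$ and $1-\bar\sigma$ are both at least $\delta$, and their sum is $\delta+1+1/n$. So their product is at least $\delta(1+1/n)$. Together with~\eqref{eq_EZ} this yields
\[
\frac{\delta(n+1)}{2n}\le\frac\gamma2(1-\bar\sigma)\le\E Z\le\frac{\delta(1+t)}{n}<\frac{2\delta}{n}\,,
\]
which contradicts $n\ge3$.

Thus $t=1$, and~\eqref{eq_EZ} forces $Z=0$ for every outcome. So $x(N\setminus\rL)=k(k+1)/n$, and $\alpha\le k(k+1)/n$ follows from~\eqref{eq_cover}. \qed
\end{proof}

For even $n$, the extremal games are described in~\cite{HKKPP20,P18}. The next theorem gives the counterpart for odd $n$.

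\begin{theorem}\label{t-equality}
Let $n=2k+1\ge5$. A simple game with $n$ players has $\alpha=k(k+1)/n$ if and only if $N$ can be partitioned into losing coalitions $A$ and $B$ with $|A|=k+1$ and $|B|=k$ such that, for every $a\in A$, the set $N\setminus\{a\}$ splits into $k$ winning pairs.
\end{theorem}

\begin{proof}
Given such a partition, the computation in Example~\ref{example} shows that $\alpha\ge k(k+1)/n$, and Theorem~\ref{t-main} gives equality.

Conversely, let $\alpha=k(k+1)/n$. In the proof of Theorem~\ref{t-main} we found that $t=1$ and that~\eqref{eq_EZ} is tight, so $|z_i|=1/n$ for all $i$. Hence the sets
\[
A=\{i\mid x_i=k/n\}\quad\text{and}\quad B=\{i\mid x_i=(k+1)/n\}
\]
partition $N$. We also found that~\eqref{eq_cover} is tight for every outcome $L$ of $\rL$. So $|W\setminus L|=1$ for all outcomes $W$ and $L$. Averaging over $\rL$ gives
\[
(k+1)|W\cap A|+k|W\cap B|=2k+1\,.
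\]
As $k\ge2$, this means that $|W\cap A|=|W\cap B|=1$. Therefore $x(A)=x(B)=\alpha$, and so $|A|=k+1$ and $|B|=k$.

The equation $x(N\setminus L)=\alpha$ reads $k|A\setminus L|+(k+1)|B\setminus L|=k(k+1)$. Thus $k$ divides $|B\setminus L|$, and $L\in\{A,B\}$. Both outcomes occur because $0<x_i<1$, so $A$ and $B$ are losing.

Finally, let $\varnothing\ne T\subseteq B$, and let $\Gamma$ be the set of players in $A$ that form a winning pair with a member of $T$. Then
\[
\frac{|T|}{k}=\Pr[\rW\cap T\ne\varnothing]\le\Pr[\rW\cap\Gamma\ne\varnothing]=\frac{|\Gamma|}{k+1}\,,
\]
so $|\Gamma|\ge|T|+1$. By Hall's theorem, $B$ can be matched to $A\setminus\{a\}$ by winning pairs for every $a\in A$. \qed
\end{proof}

\section{Complete Simple Games}\label{sec_complete}

In this section the players are numbered as in the definition of a complete game, and we write $|S|_j=|S\cap[j]|$. We need the following standard property, which is also used in~\cite{HKKPP20}:
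\begin{equation}\label{eq_dom}
\text{for all }W\in\W\text{ and }L\in\Lo\text{ there is a }j\text{ with }|W|_j>|L|_j\,.
\end{equation}
Otherwise, for each $t\le|W|$, the $t$-th smallest member of $L$ would be at most the $t$-th smallest member of $W$. Making these replacements in $W$ for $t=1,2,\dots$ would produce a winning subset of~$L$.

Our first bound proves Conjecture~\ref{conj_complete}.

\begin{theorem}\label{t-sqrt}
Every complete simple game with $n$ players has $\alpha\le\sqrt{n/2}$.
\end{theorem}

\begin{proof}
If $\alpha\le1$, then $\alpha^2\le\alpha\le n/4$. So let $\alpha>1$. For $W$, $L$ and $j$ as in~\eqref{eq_dom} we have $j\ge\min W$, and hence
\[
|W\setminus L|\ge|W\setminus L|_j\ge1+|L\setminus W|_j\ge1+|\{i\in L\mid i<\min W\}|\,.
\]
Put $X_i=x([i])$ and note that $X_n\ge\alpha$. The union bound gives $\alpha\Pr[\min\rW>i]\ge(\alpha-X_i)^+$, where $t^+=\max\{t,0\}$. Moreover, $X_i\le t+1$ for $t\in[X_{i-1},X_i]$. By~\eqref{eq_quarter} and independence,
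\begin{align*}
\frac n4\ge\alpha\,\E|\rW\setminus\rL|&\ge\alpha+\sum_{i\in N}x_i(\alpha-X_i)^+\\
&\ge\alpha+\int_0^{X_n}(\alpha-1-t)^+\,dt=\frac{\alpha^2+1}{2}\,,
\end{align*}
and the bound follows. \qed
\end{proof}

To obtain the optimal constant we need some notation. For $0\le t<1$ let
\[
f(t)=\frac1{1-t}\,,\qquad u(t)=\int_0^tf=\ln f(t)\,.
\]
The strictly convex function $\varphi\mapsto\varphi-1-2\ln\varphi$ vanishes at $1$, is negative at $7/2$ and tends to infinity. So it has exactly one further zero $F$, and $F>7/2$. Put
\[
\rho=1-\frac1F\,,\qquad K=\frac{u(\rho)}{\rho^2}\,.
\]
The derivative of $u(t)/t^2$ has the sign of $f(t)-1-2\ln f(t)$, so $u(t)/t^2$ is minimal at $t=\rho$. Hence $K=\kappa^{-2}$. As $2u(\rho)=F-1=F\rho$, we obtain
\begin{equation}\label{eq_const}
u(t)\ge Kt^2\quad(0\le t<1)\,,\qquad 2K\rho=F=f(\rho)\,.
\end{equation}

The proof of the following proposition is postponed to Section~\ref{sec_rect}.

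\begin{proposition}\label{p-rect}
Let $\mu_1,\dots,\mu_r$ and $y_1,\dots,y_r$ be positive numbers such that $\mu([r])<1$ and
\begin{equation}\label{eq_hyp}
\max_{i\in S}y_i\ge f(\mu(S))\qquad\text{for all nonempty }S\subseteq[r]\,.
\end{equation}
Let $h_1,\dots,h_r\ge0$, and let $A_i$ be the area of $\bigcup_{j\le i}[0,y_j]\times[0,h_j]$. Then
\[
\sum_{i=1}^r\mu_ih_iA_i\ge K\Big(\sum_{i=1}^r\mu_ih_i\Big)^2\,.
\]
\end{proposition}

\begin{theorem}\label{t-kappa}
The maximum of $\alpha$ over all complete simple games with $n$ players lies between $\kappa\sqrt n-O(n^{1/4})$ and $\kappa\sqrt n+O(n^{1/3})$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $h\ge2$ be an integer, $r=\lfloor\sqrt h\rfloor$ and $\pi=\rho/r$. Arrange the players in consecutive blocks $H_1,\dots,H_r,T_r,\dots,T_1$, where
\[
|H_i|=h\,,\qquad|T_i|\ge\pi h^2f(i\pi)\,.
\]
Note that $|T_i|\ge\rho h^{3/2}\ge h$. Declare $S$ winning if, for some $i\in[r]$, it meets $H_1\cup\dots\cup H_i$ and has at least $h+1$ members outside $T_1\cup\dots\cup T_{i-1}$. Both conditions are lower bounds on numbers $|S|_j$, so the game is complete.

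One player of $H_i$ together with any $h$ players of $T_i$ is winning. By averaging, every $p\in Q(\W)$ satisfies $p(H_i)/h+h\,p(T_i)/|T_i|\ge1$. On the other hand, the coalitions $H_i\cup T_1\cup\dots\cup T_{i-1}$ for $i\in[r]$ are losing, and so is $T_1\cup\dots\cup T_r$. Give weight $\pi$ to each of the former and weight $1-\rho$ to the latter. Then
\begin{align*}
\max_{L\in\Lo}p(L)&\ge\sum_{i=1}^r\big(\pi\,p(H_i)+(1-i\pi)\,p(T_i)\big)\\
&\ge\sum_{i=1}^r\pi h\Big(\frac{p(H_i)}h+\frac{h\,p(T_i)}{|T_i|}\Big)\ge\rho h\,.
\end{align*}
Since $\sum_{i=1}^r\pi f(i\pi)\le u(\rho)+\pi F$, the construction needs at most
\[
r(h+1)+h^2(u(\rho)+\pi F)=K(\rho h)^2+O(h^{3/2})
\]
players, and any further players can be put into $T_1$. So for large $n$ we can choose $h$ with $\rho h\ge\kappa\sqrt n-O(n^{1/4})$.

\medskip
\noindent
\emph{Upper bound.} Consider a complete simple game with $\alpha>0$, and put
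\[
R=\lceil n^{1/3}\rceil\,,\qquad M=\lceil n^{2/3}\rceil\,,\qquad\eta=n^{-1/6}\,.
\]
Let $k$ be minimal with $x([k])\ge\alpha$, so that $x([k])\le\alpha+1$. Call a winning coalition $W$ \emph{light} if $|W|_k\le R$ and $|W|\le M$. By Markov's inequality and Theorem~\ref{t-sqrt},
\[
\alpha\Pr[\rW\text{ is not light}]\le\frac{\alpha+1}R+\frac nM=O(n^{1/3})\,.
\]
Hence it suffices to show that
\[
a:=\alpha\Pr[\rW\text{ is light}]-R
\]
is at most $\kappa\sqrt n+O(n^{1/3})$. We may assume that $a>0$.

For $L\in\Lo$, let $L^\circ$ arise from $L\cap[k]$ by deleting its $R$ smallest members (all of them, if there are fewer). Let $\theta(L)$ be the $M$-th smallest member of $L$, with $\theta(L)=n$ if $|L|<M$. List the outcomes of $\rL$ with $L^\circ\ne\varnothing$ as $L_1,L_2,\dots$, in such a way that $b_i:=\min L_i^\circ$ is nondecreasing. Put $\pi_i=\Pr[\rL=L_i]$ and $\theta_i=\theta(L_i)$. We have $\sum_i\pi_i|L_i^\circ|\ge x([k])-R\ge a$. So we can choose $r$ and numbers $h_i$, with $h_i=|L_i^\circ|$ for $i<r$ and $0<h_r\le|L_r^\circ|$, such that
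\[
\sum_{i=1}^r\pi_ih_i=a\,.
\]

For $i\in[r]$, let $G_i$ be the event that $\rW$ is light and $\min\rW\ge b_i$. Then $G_1\supseteq\dots\supseteq G_r$. By the choice of the ordering,
\[
\alpha\Pr[\min\rW<b_i]\le x([b_i-1])=\E|\rL|_{b_i-1}\le R+\sum_{j<i}\pi_jh_j\,,
\]
and therefore
\begin{equation}\label{eq_G}
\alpha\Pr[G_i]\ge\sum_{j=i}^r\pi_jh_j\,.
\end{equation}
We claim that
\begin{equation}\label{eq_many}
|\rW|_{\theta_i}\ge h_i\qquad\text{whenever $G_i$ occurs.}
\end{equation}
By~\eqref{eq_dom} there is a $j$ with $|\rW|_j>|L_i|_j$. Then $j\ge\min\rW\ge b_i$, so $|\rW|_j>|L_i|_j>R$. As $\rW$ is light, it follows that $j>k$. It also follows that $|L_i|_j<M$, so $j\le\theta_i$. Hence $|\rW|_{\theta_i}\ge|\rW|_j>|L_i|_k\ge h_i$, as claimed.

Now define the nonincreasing payoff vector
\[
p_j=\frac{1+\eta}{\eta+\Pr[\theta(\rL)<j]}\qquad(j\in N)\,.
\]
We estimate $\ip{p}{x}$ in two ways. First, $x_j\le\Pr[\theta(\rL)<j]+\Pr[j\in\rL,\ j\le\theta(\rL)]$, and the sum of the last term over all $j$ is at most $M$. Thus
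\begin{equation}\label{eq_up}
\ip{p}{x}\le(1+\eta)(n+M/\eta)\,.
\end{equation}

Second, put $y_i=p_{\theta_i}$ and $\mu_i=\pi_i/(1+\eta)$ for $i\in[r]$. If $\varnothing\ne S\subseteq[r]$ and $j=\min_{i\in S}\theta_i$, then $\Pr[\theta(\rL)<j]\le1-\pi(S)$, so $p_j\ge f(\mu(S))$. Hence~\eqref{eq_hyp} holds. Let $A_i$ be as in Proposition~\ref{p-rect}, with $A_0=0$.

If $w_1<w_2<\dots$ are the members of $\rW$, then $p(\rW)$ is the area of $\bigcup_t[0,p_{w_t}]\times[t-1,t]$. When $G_i$ occurs, this region contains $[0,y_j]\times[0,h_j]$ for all $j\le i$ by~\eqref{eq_many}, so $p(\rW)\ge A_i$. Using~\eqref{eq_G} and Proposition~\ref{p-rect}, we get
\[
\ip{p}{x}=\alpha\,\E p(\rW)\ge\sum_{i=1}^r(A_i-A_{i-1})\,\alpha\Pr[G_i]\ge\sum_{i=1}^r\pi_ih_iA_i\ge\frac{Ka^2}{1+\eta}\,.
\]
Comparing with~\eqref{eq_up} gives $a\le\kappa(1+\eta)\sqrt{n+M/\eta}=\kappa\sqrt n+O(n^{1/3})$. \qed
\end{proof}

\section{The Rectangle Inequality}\label{sec_rect}

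It remains to prove Proposition~\ref{p-rect}. We cut the rectangles into horizontal layers and estimate the interaction of two layers. We then perturb an extremal choice of heights, in the spirit of Motzkin and Straus~\cite{MS65}. For $0<s<1$ put
\[
\beta(s)=\min\{f(s),\,2Ks\}\,.
\]
By~\eqref{eq_const} we have $2K\rho(1-\rho)=1$, where $\rho>1/2$. Hence, for $0\le t<1$,
\begin{equation}\label{eq_window}
f(t)<2Kt\quad\Longleftrightarrow\quad 1/F=1-\rho<t<\rho\,.
\end{equation}

\begin{lemma}\label{l-calc}
Let $s>0$, $0\le c\le s$, $d\ge0$ and $w=s+d<1$. Then
\[
\Phi:=u(c)+cf(c+d)+2u(w)-2u(c+d)\ \ge\ Fs+\beta(s)(w-\rho)\,.
\]
\end{lemma}

\begin{proof}
Let $\bar f(t)=u(t)/t$, with $\bar f(0)=1$, be the mean of $f$ on $[0,t]$. As $f$ is increasing and convex, $\bar f$ is increasing and $2\bar f(t)\le1+f(t)$. So
\[
u(c)+cf(c+d)\ge c\,(1+f(c+d))\ge2c\bar f(c+d)\,,
\]
and by~\eqref{eq_const},
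\[
\Phi\ge2u(w)-2d\bar f(c+d)\ge2s\bar f(w)\ge2Ksw=Fs+2Ks(w-\rho)\,.
\]
This proves the lemma if $w\ge\rho$ or $\beta(s)=2Ks$. By~\eqref{eq_window} we may now assume that $w<\rho$, $\beta(s)=f(s)$ and $s>1/F$.

Let $g(t)=2u(c+t)-u(c)-cf(c+t)$ for $0\le t\le d$. Then $g(0)\le0$. Writing $\varphi=f(c+t)$, so that $c=1-t-1/\varphi$, we find
\[
g'(t)=2\varphi-c\varphi^2=3\varphi-(1-t)\varphi^2\le\tfrac94f(t)\,.
\]
Hence $g(d)\le\frac94u(d)\le\frac98d(1+f(d))$. We have $\Phi=2u(w)-g(d)$, and $f(s)\ge f(w)-d\,f(w)^2$ by convexity. It follows that
\[
\Phi+(\rho-w)f(s)-Fs\ge q(w)+d\,\Delta\,,
\]
where
\begin{align*}
q(w)&=2u(w)+(\rho-w)f(w)-Fw\,,\\
\Delta&=F-(\rho-w)f(w)^2-\tfrac98(1+f(d))\,.
\end{align*}
We show that both are nonnegative. Note that $(\rho-w)f(w)=1-f(w)/F$. This gives $q'(w)=-(F-f(w))^2/F\le0$. As $q(\rho)=0$, we obtain $q(w)\ge0$.

Next put $\tau=f(w)/F$. Then $(\rho-w)f(w)^2=F\tau(1-\tau)$. Since $s>1/F$,
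\[
f(d)=\frac1{1-w+s}\le\frac{F\tau}{1+\tau}\le\frac{F(4+9\tau)}{25}\,,
\]
where the last step is equivalent to $(3\tau-2)^2\ge0$. Therefore
\[
\Delta\ge F(\tau^2-1.405\,\tau+0.82)-\tfrac98\ge\tfrac72\cdot0.326-\tfrac98>0\,,
\]
which completes the proof. \qed
\end{proof}

From now on, $\mu$ and $y$ are as in Proposition~\ref{p-rect}. For $S\subseteq[r]$ and $i\in[r]$ let $Y_S(i)=\max\{y_j\mid j\in S,\ j\le i\}$, where $\max\varnothing=0$. Define
\[
B(S,T)=\sum_{i\in S}\mu_iY_T(i)+\sum_{i\in T}\mu_iY_S(i)\,.
\]

\begin{lemma}\label{l-two}
If $\varnothing\ne S\subseteq T\subseteq[r]$ and $s=\mu(S)$, then
\[
B(S,T)\ge Fs+\beta(s)(\mu(T)-\rho)\,.
\]
\end{lemma}

\begin{proof}
Split $T\setminus S$ into $D=\{j\in T\mid j<\min S\}$ and the remaining part $D'$. Let $C=\{i\in S\mid Y_S(i)<\max_{j\in D}y_j\}$, which is a possibly empty initial segment of $S$. Put
\[
c=\mu(C)\,,\quad d=\mu(D)\,,\quad s_i=\mu(S\cap[i])\,,\quad e_i=\mu(D'\cap[i])\,.
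\]
For $i\in C$, apply~\eqref{eq_hyp} to $S\cap[i]$ and to $C\cup D\cup(D'\cap[i])$. This gives
\[
Y_S(i)\ge f(s_i)\,,\qquad Y_T(i)\ge f(c+d+e_i)\ge f(c+d)+e_if'(s_i)\,.
\]
For $i\in S\setminus C$, apply~\eqref{eq_hyp} to $(S\cap[i])\cup D$ and to $T\cap[i]$. This gives
\[
Y_S(i)\ge f(s_i+d)\,,\qquad Y_T(i)\ge f(s_i+d+e_i)\ge f(s_i+d)+e_if'(s_i)\,.
\]
In both cases the last step uses the convexity of $f$. A right Riemann sum of an increasing function is at least its integral. So, with $\Phi$ as in Lemma~\ref{l-calc},
\begin{align*}
\sum_{i\in S}\mu_i\big(Y_S(i)+Y_T(i)\big)&\ge\Phi+\sum_{j\in D'}\mu_j\sum_{i\in S,\,i>j}\mu_if'(s_i)\\
&\ge\Phi+\sum_{j\in D'}\mu_j\big(f(s)-f(s_j)\big)\,.
\end{align*}
For $j\in D'$ the set $S\cap[j]$ is nonempty, so $Y_S(j)\ge f(s_j)$. Adding the terms $\mu_jY_S(j)$ for $j\in D'$, we obtain $B(S,T)\ge\Phi+\mu(D')f(s)$. Now use Lemma~\ref{l-calc}, together with $f(s)\ge\beta(s)$ and $\mu(T)=s+d+\mu(D')$. \qed
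\end{proof}

\begin{proof}[of Proposition~\ref{p-rect}]
Regard $J=\sum_i\mu_ih_iA_i$ and $m=\sum_i\mu_ih_i$ as functions of $h$. They are continuous and homogeneous of degree $2$ and $1$, respectively. So $J/m^2$ attains its minimum $K'$ over all nonzero $h\ge\0$ at some $h$ with $\max_ih_i=1$. Fix this $h$ and suppose that $K'<K$. For $0\le\ell<1$ let $T_\ell=\{i\mid h_i>\ell\}$. Then
\[
A_i=\int_0^1Y_{T_\ell}(i)\,d\ell\,,\qquad m=\int_0^1\mu(T_\ell)\,d\ell\,.
\]
By minimality, no perturbation of $h$ decreases $J$ by more than it decreases $K'm^2$. We use this twice.

First let $i$ be the last index with $h_i>0$, and lower $h_i$ by a small $\varepsilon>0$. Then $m$ drops by $\varepsilon\mu_i$ and $J$ drops by at least $\varepsilon\mu_iA_i$. Letting $\varepsilon\to0$ gives $A_i\le2K'm<2Km$. On the other hand, by~\eqref{eq_hyp} and Jensen's inequality,
\[
A_i\ge\int_0^1f(\mu(T_\ell))\,d\ell\ge f(m)\,.
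\]
Thus $m<\rho$ by~\eqref{eq_window}.

Second, let $S=\{i\mid h_i=1\}$ and $s=\mu(S)$, and lower all $h_i$ with $i\in S$ by a small $\varepsilon>0$. Then $m$ drops by $\varepsilon s$ and each $A_i$ drops by $\varepsilon Y_S(i)$. So $J$ drops by
\[
\varepsilon\Big(\sum_{i\in S}\mu_iA_i+\sum_{i=1}^r\mu_ih_iY_S(i)\Big)+O(\varepsilon^2)=\varepsilon\int_0^1B(S,T_\ell)\,d\ell+O(\varepsilon^2)\,.
\]
Hence $\int_0^1B(S,T_\ell)\,d\ell\le2K'sm<2Ksm$. However, Lemma~\ref{l-two} and~\eqref{eq_const} give
\[
\int_0^1B(S,T_\ell)\,d\ell\ge2Ks\rho-\beta(s)(\rho-m)\ge2Ksm\,,
\]
because $m<\rho$ and $\beta(s)\le2Ks$. This contradiction shows that $K'\ge K$. \qed
\end{proof}

\section{Conclusions}\label{sec_conclusion}

Conjectures~\ref{conj_simple} and~\ref{conj_complete} both hold. For simple games the maximum critical threshold value is exactly $\lfloor n^2/4\rfloor/n$, and for complete simple games it is asymptotically $\kappa\sqrt n$. In the latter case we have not determined the second-order term, and we do not know whether $\alpha\le\kappa\sqrt n$ holds for every $n$. The question in~\cite{HKKPP20} about optimal bounds for strong, proper and constant-sum games is not addressed here.

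\end{document}
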